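\documentclass{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[english]{babel}
\def\g{\gamma}
\def\G{\Gamma}
\def\d{\delta}
\def\a{\alpha}
\def\b{\beta}
\def\p{\varphi}
\def\e{\varepsilon}
\def\l{\lambda}
\def\L{\Lambda}
\def\s{\sigma}
\def\t{\theta}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cP{{\mathcal P}}
\def\cN{{\mathcal N}}
\def\cL{{\mathcal L}}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\bs{~\hfill\rule{7pt}{7pt}}

\DeclareMathOperator{\dist}{dist}

\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}

\begin{document}

\title{Beurling primes, almost periodic sets, and Riemann's functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle {\small
\begin{quote}
\noindent{\bf Abstract.}
Let $\zeta_\cP(s)$ be the zeta function of a system $\cP$ of Beurling generalized primes, with at most a simple pole at $s=1$. Under the usual analytic assumptions, we find all $\cP$ for which $\zeta_\cP$ satisfies a functional equation of degree at most one. The gamma factors are arbitrary, and the Dirichlet series on the other side of the equation may have a dense set of frequencies. Every such system is obtained from the ordinary primes by deleting finitely many of them and replacing finitely many others by their roots. If both sides of the equation contain Beurling zeta functions, then both are Riemann's zeta function.

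We also prove that the same systems are the only ones whose integers are asymptotic to an almost periodic set. The main tool is an arithmetic restriction on the densities of almost periodic subsets of an almost periodic set.

\medskip
\end{quote}
}

\medskip

\section{Introduction}\label{S1}
\bigskip

A system of generalized primes, in the sense of A.~Beurling \cite{Be}, is a sequence $\cP$ of real numbers $1<p_1\le p_2\le\dots$ tending to infinity. The finite products of these numbers, counted with multiplicities, form the sequence $\cN$ of generalized integers $1=n_1<n_2\le\dots$. We denote its counting function by $N(x)$. The zeta function of the system is
$$
\zeta_\cP(s)=\prod_{p\in\cP}(1-p^{-s})^{-1}=\sum_{n\in\cN}n^{-s}.
$$
The set $\PP$ of ordinary primes gives Riemann's function $\zeta(s)$.

Beurling's definition keeps the Euler product and discards the additive structure of the integers, which is the source of Riemann's functional equation. One may therefore ask which systems still have an equation
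\begin{equation}\label{FE}
\g(s)\zeta_\cP(s)=\g^*(1-s)g(1-s),\qquad g(s)=\sum_\l b_\l\l^{-s},
\end{equation}
with gamma factors $\g,\,\g^*$. T.~Hilberdink and M.~Lapidus \cite{HL} took up this question and showed that a functional equation is equivalent to a formula of Poisson type for $\cN$. As far as we know, the systems with this property have not been determined, even for Riemann's factor $\g(s)=\g^*(s)=\G(s/2)$.

The known converse theorems do not answer the question. The theorem of H.~Hamburger \cite{Ha}, and the description of the Selberg class in degree one by J.~Kaczorowski and A.~Perelli \cite{KP}, start from a series over the ordinary integers. General frequencies were studied by S.~Bochner and K.~Chandrasekharan \cite{BC} and by J.-P.~Kahane and S.~Mandelbrojt \cite{KM}, whose uniqueness theorems restrict the gaps or the density of the frequencies. Without the Euler product there are many solutions with unit coefficients. Indeed, by the results of P.~Kurasov and P.~Sarnak \cite{KS} and of A.~Olevskii and A.~Ulanovskii \cite{OU}, the zeros of every real-rooted exponential polynomial with imaginary exponents satisfy a Poisson formula.

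For generalized primes, the closest results are the following two. Hilberdink \cite{H} proved that if $N(x)-\rho x$ is periodic, then $\cP$ is $\PP$ with finitely many primes deleted. J.~Lagarias \cite{La} described the systems $\cN\subset\N$ whose gaps lie between two positive constants.

We solve the problem for all gamma factors of degree at most one, assuming that $\zeta_\cP$ has finite order, finitely many poles, and in $\Re s\ge1$ at most a simple pole at $s=1$. Equation \eqref{FE} holds for some $g$ if and only if
\begin{equation}\label{ans}
\zeta_\cP(s)=\zeta(s)\prod_{\ell\in E_0}(1-\ell^{-s})\prod_{\ell\in E_1}\frac{1-\ell^{-s}}{1-\ell^{-s/k_\ell}},
\end{equation}
where $E_0,\,E_1$ are disjoint finite subsets of $\PP$ and $k_\ell\ge2$ are integers. In other words, the primes from $E_0$ are deleted, and each $\ell\in E_1$ is replaced by $\ell^{1/k_\ell}$. No arithmetic or separation condition is imposed on $\cP$, and the numbers $\l$ may be dense in $(0,\infty)$.

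Our starting point is the paper of S.~Favorov \cite{F}. Its approach is to treat the nodes of a Poisson formula with integer masses as an almost periodic set, and to enumerate this set as $k/\rho+\phi(k)$ with an almost periodic sequence $\phi$. Unlike the structure theorems of \cite{OU} and their recent extensions \cite{AK}, \cite{W}, this does not require a locally finite spectrum.

In Section \ref{S2} we use Favorov's enumeration to move an almost periodic set continuously, so that its density can be read off from the mean velocity of its points. A subset cannot move faster than the set allows, and this restricts the densities of all almost periodic subsets. We deduce a rigidity theorem for sets invariant under many dilations. Here we also use a theorem of D.~Berend \cite{B}.

In Section \ref{S3} we apply these results to the subsets of $\cN$ produced by the sieve of Eratosthenes. We prove that $n_k=k/\rho+\phi(k)+o(1)$ with an almost periodic $\phi$ if and only if \eqref{ans} holds. This extends the above result of Hilberdink from periodic to almost periodic systems.

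In Section \ref{S4} we derive almost periodicity from \eqref{FE} and obtain the classification. We also show that $\zeta(s)$ is the only function of our class that an equation of degree one connects with itself or with another function of the class.

\bigskip

\section{Subsets and dilations of almost periodic sets}\label{S2}
\bigskip

Almost periodic functions and sequences are understood in the sense of Bohr \cite{Bo}, and $e(x)=e^{2\pi ix}$. We will often use the fact that a real almost periodic function with nonnegative lower limit at $+\infty$ is nonnegative everywhere.

\begin{Def}[M.~Krein and B.~Levin \cite{L}, App.~VI]
A locally finite multiset $A=\{a_k\}_{k\in\Z}\subset\R$ is almost periodic if for each $\e>0$ there is a relatively dense set of $\tau\in\R$ such that $\sup_k|a_k+\tau-a_{\pi(k)}|<\e$ for some permutation $\pi$ of $\Z$ depending on $\tau$.
\end{Def}

We need the following known facts (\cite{FRR}; \cite{F}, Section 2). A nonempty locally finite multiset $A$ is almost periodic if and only if the function $\sum_{a\in A}\p(a-x)$ is almost periodic for every $\p\in C_c(\R)$. Such a multiset has a bounded number of points in intervals of length $1$, and it has a density $\rho=\rho(A)>0$. Finally, by Theorem 1 of \cite{F}, its nondecreasing enumeration has the form
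\begin{equation}\label{enum}
a_k=k/\rho+\phi(k),\qquad \phi:\Z\to\R\ \text{ almost periodic}.
\end{equation}
The function $h_A(x)=\dist(x,A)$ is clearly almost periodic. Inclusions between multisets will be understood without regard to multiplicities.

\medskip
Let $\cL$ be the real vector space of all $\Q$-linear maps $L:\R\to\R$. We identify $x\in\R$ with the map $\t\mapsto x\t$, so that $\R\subset\cL$. For $c>0$ put $L^c(\t)=L(c\t)$. Then $(L+x)^c=L^c+cx$.

By Kronecker's theorem, for each $L\in\cL$ there is a net of real numbers $x_\a$ such that $e(\t x_\a)\to e(L(\t))$ for all $\t\in\R$. We write this as $x_\a\to L$. An almost periodic function $f$ is a uniform limit of trigonometric polynomials. Hence the limit
$$
f(L):=\lim f(x_\a)
$$
exists and does not depend on the net, and $f(x_\a+x)\to f(L+x)$ uniformly in $x\in\R$. This extension of $f$ is continuous on finite-dimensional subspaces of $\cL$. Non-strict inequalities between almost periodic functions remain true on $\cL$.

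\begin{Pro}\label{P1}
Let $A$ be an almost periodic set of density $\rho$. There is a function $u_A:\cL\to\R$, continuous on finite-dimensional subspaces, such that $u_A(0)=a_0$ and
$$
h_A(L+u_A(L))=0,\qquad u_A(L+x)=u_A(L)-x,\qquad u_A(L)=-L(\rho)/\rho+O(1)
$$
for all $L\in\cL,\ x\in\R$.
\end{Pro}

{\bf Proof}. Let $\Phi$ be the piecewise linear function with $\Phi(k/\rho)=\phi(k)$, where $\phi$ is taken from \eqref{enum}. It is almost periodic. Let $M\in\cL$, $M(\rho)=0$, and $x_\a\to M$. Since $e(\rho x_\a)\to1$, we have $x_\a=k_\a/\rho+o(1)$ with integers $k_\a$. Therefore $k_\a/\rho\to M$ and
$$
a_{k_\a}=k_\a/\rho+\Phi(k_\a/\rho)\to M+\Phi(M).
$$
This gives $h_A(M+\Phi(M))=0$. The function
$$
u_A(L)=\Phi\big(L-L(\rho)/\rho\big)-L(\rho)/\rho
$$
has all the required properties. \bs

\medskip
Fix an almost periodic set $A$ of density $\rho$ and write $h=h_A$. There is $\d>0$ such that every closed interval of length $1$ contains a point where $h\ge\d$. Take $\eta>0$ such that $4\eta$ is less than both $\d$ and the mean value of $h$. Choose a trigonometric polynomial
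\begin{equation}\label{T}
T(x)=\sum_{\t\in\Theta}c_\t e(\t x),\qquad c_\t\ne0,\qquad \sup_\R|T-h|\le\eta.
\end{equation}
Then $0\in\Theta$ and $|c_0|>3\eta$. Define a seminorm on $\cL$ by
$$
\|L\|=\frac{2\pi}{\eta}\sum_{\t\in\Theta}|c_\t||L(\t)|.
$$

\begin{Pro}\label{P2}
Let $M,L\in\cL$, and let $v:[0,1]\to\R$ be a continuous function such that $h(M+yL+v(y))=0$ for all $y\in[0,1]$. Then $|v(1)-v(0)|\le\|L\|+1$.
\end{Pro}

{\bf Proof}. First let $\|L\|\le1$. A shift of the argument by $yL$ changes $T$ by at most $\eta$, hence it changes $h$ by at most $3\eta$. So $h(M+x)\le3\eta<\d$ for all $x$ in the interval $v([0,1])$. The function $x\mapsto h(M+x)$ is a uniform limit of translates of $h$, so its maximum on any closed interval of length $1$ is at least $\d$. Thus $|v(1)-v(0)|\le1$. In the general case divide $[0,1]$ into $\lceil\|L\|\rceil$ equal parts. \bs

\begin{Th}\label{T1}
For every almost periodic set $B\subset A$ and every $L\in\cL$,
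\begin{equation}\label{dens}
|L(\rho(B))|\le\rho(B)\|L\|.
\end{equation}
In particular, $\rho(B)$ belongs to the $\Q$-linear span of the finite set $\Theta$. Moreover, for every number field $K\subset\R$ and every embedding $\s:K\to\C$ there is a constant $C$, independent of $B$, such that
\begin{equation}\label{conj}
|\s(\rho(B)/\rho)|\le C\rho(B)/\rho\qquad\text{whenever}\quad\rho(B)/\rho\in K.
\end{equation}
\end{Th}

{\bf Proof}. Since $0\le h\le h_B$, we have $h(L+u_B(L))=0$ for all $L$. Proposition \ref{P2} gives $|u_B(RL)-u_B(0)|\le R\|L\|+1$ for $R>0$. Divide by $R$ and let $R\to\infty$. By Proposition \ref{P1}, we obtain \eqref{dens}.

So every $\Q$-linear map that vanishes on $\Theta$ vanishes at $\rho(B)$, which is the second assertion. To get \eqref{conj}, apply \eqref{dens} to maps $L,L'\in\cL$ such that $L(\rho z)+iL'(\rho z)=\s(z)$ for $z\in K$. \bs

\begin{Cor}\label{C1}
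All numbers $c\ge1$ with $cA\subset A$ belong to one number field $K$, and $|\s(c)|\ge c$ for every embedding $\s:K\to\C$.
\end{Cor}

{\bf Proof}. These numbers form a semigroup, and $\rho(cA)=\rho/c$. By Theorem \ref{T1}, the $\Q$-linear span of their inverses has finite dimension. This span is a subring of $\R$, hence it is a number field $K$. Now apply \eqref{conj} to $B=c^jA$ and let $j\to\infty$. \bs

\medskip
Compare this with Y.~Meyer's theorem \cite{M}, by which the dilation factors of a model set are Pisot or Salem numbers. In Corollary \ref{C1} the inequality for the conjugates goes the other way.

The next statement is a consequence of Berend's extension of Furstenberg's theorem \cite{Fu} to solenoids.

\begin{Pro}[cf.~\cite{B}]\label{P3}
Let $r_1,r_2>1$ be multiplicatively independent rational numbers, not both integers, and let $\xi\in\R\setminus\{0\}$. Then the numbers $r_1^ir_2^j\xi$, $i,j\ge0$, are dense modulo $1$.
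\end{Pro}

{\bf Proof}. The one-dimensional case of Theorem II.1 in \cite{B} reads as follows. Let $a$ be a squarefree positive integer, $\Omega$ the compact character group of $\Z[1/a]$, and $\Sigma\subset\Z[1/a]\cap[1,\infty)$ a multiplicative semigroup. Suppose that $\Sigma$ contains two multiplicatively independent numbers and, for each prime $\ell\mid a$, a number of $\ell$-adic absolute value greater than $1$. Then the only infinite closed $\Sigma$-invariant subset of $\Omega$ is $\Omega$.

Let $\Sigma=\{r_1^ir_2^j\}$, and let $a>1$ be the product of the primes that divide the denominator of $r_1$ or of $r_2$. Since $\Z[1/a]$ is dense in $\R$, the characters $z\mapsto e(r\xi z)$, $r\in\Sigma$, are distinct. Hence they are dense in $\Omega$. Evaluation at $z=1$ maps $\Omega$ continuously onto the unit circle, and the assertion follows. \bs

\begin{Th}\label{T2}
Let $S\subset[1,\infty)$ be a locally finite multiplicative semigroup that contains $1$ and two multiplicatively independent numbers. Suppose that $nA\subset A$ for all $n\in S$, and that $S$ contains a sequence $r_j\to\infty$ with
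\begin{equation}\label{conf}
L(r_j\t)/r_j\to L(\t)\qquad\text{for all}\quad L\in\cL,\ \t\in\R.
\end{equation}
Then $S$ meets only finitely many cosets of $\Q^*$ in $\R^*$, and $S\cap\Q\subset\Z$.
\end{Th}

{\bf Remark}. One dilation is not enough. Let $\kappa(k)=\lfloor3k/2\rfloor$ and
$$
a_k=\lim_{j\to\infty}(2/3)^j\kappa^j(k)=k-\sum_{j\ge0}(2/3)^{j+1}\{3\kappa^j(k)/2\},
$$
where $\kappa^j$ is the $j$-th iterate and braces denote the fractional part. Each term of the series is periodic in $k$, so the points $a_k$ form an almost periodic set. Since $\frac32a_k=a_{\kappa(k)}$, this set is invariant under multiplication by $3/2$.

\medskip
{\bf Proof of Theorem \ref{T2}}. We use a device familiar from Mostow's rigidity theorem, namely magnification at a point of differentiability. Enumerate $A$ so that $a_0\ne0$, and write $u=u_A$. For $n\in S$ we have $h(nx)\le nh(x)$, hence
\begin{equation}\label{inv}
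h(L)=0\quad\Longrightarrow\quad h(L^n)=0.
\end{equation}
Therefore Proposition \ref{P2} applies to $M^n,\,L^n$ and $v(y)=nu(M+yL)$. It gives
$$
|u(M+L)-u(M)|\le(\|L^n\|+1)/n.
$$
Take $n=r_j$ and let $j\to\infty$. By \eqref{conf}, we get $|u(M+L)-u(M)|\le\|L\|$.

Thus $u$ is a Lipschitz function on the finite-dimensional space $\cL/\{L:\|L\|=0\}$. By Rademacher's theorem, it has points of differentiability $M$ with arbitrarily small $\|M\|$. Put $L_0=M+u(M)$ for such a point. If $\|M\|$ is small enough, then $L_0(\t)$ is close to $a_0\t$ for $\t\in\Theta$, so
\begin{equation}\label{nz}
L_0(\t)\ne0\qquad\text{for all}\quad\t\in\Theta\setminus\{0\}.
\end{equation}
The identity $u(L+x)=u(L)-x$ shows that
$$
u(L_0+L)=-\psi(L)+o(\|L\|)\quad\text{as}\quad\|L\|\to0,
$$
where $\psi$ is a linear functional on $\cL$ with $\psi(x)=x$ for $x\in\R$.

Call $\t\in\R$ special if $L(\t)=0$ for all $L\in\ker\psi$. In this case $L(\t)=\t\psi(L)$ for all $L\in\cL$, because $L-\psi(L)\in\ker\psi$. Hence any two nonzero special numbers have a rational ratio. For $n\in S$ let $\Theta_n$ be the set of $\t\in\Theta$ such that $n\t$ is special. We claim that for every sequence $r_j\to\infty$ in $S$ satisfying \eqref{conf},
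\begin{equation}\label{key}
\limsup_{j\to\infty}\Big|\sum_{\t\in\Theta_n}c_\t\,e(L_0(nr_j\t))\Big|\le\eta.
\end{equation}
A real vector space is not a finite union of proper subspaces. So there is $L\in\ker\psi$ with $L(n\t)\ne0$ for all $\t\in\Theta\setminus\Theta_n$. For $y\in[0,Y]$ put
$$
X=L_0+yL/r_j+u(L_0+yL/r_j).
$$
Then $h(X)=0$, and $|T(X^{nr_j})|\le\eta$ by \eqref{inv} and \eqref{T}. Since $\psi(L)=0$, the last term of $X$ is $o(1/r_j)$. Using \eqref{conf}, we get uniformly in $y\in[0,Y]$
$$
T(X^{nr_j})=\sum_{\t\in\Theta}c_\t\,e(L_0(nr_j\t))\,e(yL(n\t))+o(1),\qquad j\to\infty.
$$
Average this equality over $y\in[0,Y]$. The terms with $\t\notin\Theta_n$ contribute $O(1/Y)$ uniformly in $j$, and the other terms do not depend on $y$. Letting $j\to\infty$ and then $Y\to\infty$, we obtain \eqref{key}.

Since $|c_0|>3\eta$, it follows from \eqref{key} that every $\Theta_n$ contains a nonzero number. Let $\t_0\ne0$ be special. Then $S$ lies in the union of the sets $(\t_0/\t)\Q$, $\t\in\Theta\setminus\{0\}$, which proves the first assertion.

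Consequently, some power of each element of $S$ is rational. So the semigroup $S_0=S\cap\Q$ also contains two multiplicatively independent numbers. Replacing $\t_0$ by a rational multiple, we may assume that $\Theta_1\subset\t_0\Z$. Put
$$
\xi=L_0(\t_0),\qquad T_1(y)=\sum_{\t\in\Theta_1}c_\t\,e(y\t/\t_0).
$$
By \eqref{nz}, $\xi\ne0$. The function $T_1$ has period $1$ and mean value $c_0$, hence $|T_1|>2\eta$ on some interval. Every sequence of rational numbers satisfies \eqref{conf}. Therefore \eqref{key} with $n=1$ gives $|T_1(r\xi)|\le2\eta$ for all but finitely many $r\in S_0$. Thus $\xi S_0$ is not dense modulo $1$, and Proposition \ref{P3} implies $S_0\subset\Z$. \bs

\bigskip

\section{Almost periodic systems of generalized integers}\label{S3}
\bigskip

\begin{Def}
We say that $\cN$ is asymptotic to an almost periodic set $A$ if for every $\p\in C_c(\R)$
\begin{equation}\label{as}
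\sum_{n\in\cN}\p(n-x)-\sum_{a\in A}\p(a-x)\to0\quad\text{as}\quad x\to+\infty.
\end{equation}
\end{Def}

In this case $\cN$ has a bounded number of points in intervals of length $1$, and $N(x)\sim\rho x$ with $\rho=\rho(A)$. Hence $\sum_{n\in\cN}1/n=\infty$ and $\sum_{p\in\cP}1/p=\infty$. Applying \eqref{as} to functions with small supports, we also get
\begin{equation}\label{di}
\dist(x,\cN)=h_A(x)+o(1),\qquad x\to+\infty.
\end{equation}
If some $n\in\cN$ had two different factorizations, then $n^j$ would have at least $j+1$, which is impossible for large $j$. So the elements of $\cP$ are distinct and multiplicatively independent.

In Propositions \ref{P4}--\ref{P6} we suppose that $\cN$ is asymptotic to $A$, and we write $h=h_A$.

\begin{Pro}\label{P4}
We have $nA\subset A$ for all $n\in\cN$. For every finite $F\subset\cP$ the integers of the system $\cP\setminus F$ are asymptotic to an almost periodic set $A_F\subset A$ of density $\rho\prod_{p\in F}(1-1/p)$.
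\end{Pro}

{\bf Proof}. Denote by $\mu_\cN,\,\mu_A$ the counting measures of $\cN$ and $A$, and by $D_c\mu$ the image of a measure $\mu$ under the map $x\mapsto cx$. The operators $D_c$ preserve relation \eqref{as} and the almost periodicity of convolutions with test functions. So if $D$ is a finite real linear combination of them and $D\mu_\cN\ge0$, then $D\mu_A\ge0$.

The choice $D=I-D_n$ gives the first assertion. Next, let $\Pi=\prod_{p\in F}(I-D_p)$. The measure $\Pi\mu_\cN$ counts the integers of $\cP\setminus F$. Taking $D=\Pi$ and $D=I-\Pi$, we get $0\le\Pi\mu_A\le\mu_A$. The measure $\Pi\mu_A$ has integer masses, is almost periodic, and has the indicated positive density. Thus it is the counting measure of the required set $A_F$. \bs

\begin{Pro}\label{P5}
The set $\cN$ meets finitely many cosets of $\Q^*$, and there is $k_0\in\N$ such that $n^{k_0}\in\Z$ for all $n\in\cN$. Moreover,
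\begin{equation}\label{lat}
\cN\subset\Z\cup\L,\qquad A\subset\Z\cup\L,
\end{equation}
where $\L$ is a finite, possibly empty, union of groups $\a_i\Z$ with irrational $\a_i$ such that $\cN\cap\a_i\Q\ne\emptyset$.
\end{Pro}

{\bf Proof}. By Proposition \ref{P4} and Corollary \ref{C1}, $\cN$ lies in a number field $K$. Fix an embedding $\s:K\to\C$ and put $z_p=p/\s(p)$. Then $|z_p|\le1$, and
$$
\frac{|1-1/\s(p)|}{1-1/p}\ge\frac{1-\Re z_p/p}{1-1/p}\ge1+\frac{1-\Re z_p}{p}\ge1.
$$
Apply \eqref{conj} to $B=A_F$. It shows that the products of the left-hand sides over finite sets $F\subset\cP$ are uniformly bounded. Therefore,
$$
\sum_{p\in\cP}\frac1p\sum_\s\Big(1-\Re\frac{p}{\s(p)}\Big)<\infty.
$$
Since $\sum1/p=\infty$, there is a sequence $r_j\to\infty$ in $\cP$ such that $\s(r_j)/r_j\to1$ for all $\s$ simultaneously.

Take a basis $\omega_1=1,\omega_2,\dots$ of $K$ over $\Q$, and write $r_j=\sum_ix_{ji}\omega_i$ with $x_{ji}\in\Q$. The matrix $(\s(\omega_i))$ is invertible, so $x_{j1}/r_j\to1$ and $x_{ji}/r_j\to0$ for $i>1$. Hence
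$$
L(r_j\t)/r_j=\sum_i(x_{ji}/r_j)L(\omega_i\t)\to L(\t),
$$
which is \eqref{conf}. By Theorem \ref{T2}, the image of $\cN$ in $\R^*/\Q^*$ is a finite group, and $\cN\cap\Q\subset\Z$. We take for $k_0$ the order of this group.

In particular, each $n\in\cN$ is an algebraic integer. The algebraic integers in $n\Q$ form a subgroup of rank one in the ring of integers of $K$, that is, an infinite cyclic group. This gives the first inclusion in \eqref{lat}. Now \eqref{di} yields $\dist(x,\Z\cup\L)\le h(x)+o(1)$. Both functions are almost periodic, so the term $o(1)$ can be omitted, and the second inclusion follows. \bs

\medskip
Let $|x|_\Z=\dist(x,\Z)$. By a Bohr set of modulus $q\in\N$ we mean a set
$$
U=\{\tau\in q\Z:\ |\b_i\tau|_\Z<\e,\ i=1,\dots,r\},
$$
where $\e>0$ and $1,\b_1,\dots,\b_r$ are linearly independent over $\Q$. Any finite set of frequencies is contained in a group $q^{-1}\Z+\sum\b_i\Z$ with such $\b_i$. Therefore, for finitely many almost periodic functions and any $\e'>0$, there is a Bohr set consisting of their common $\e'$-almost periods.

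\begin{Pro}\label{P6}
The sets $\PP\setminus\cP$ and $\cP\setminus\PP$ are finite.
\end{Pro}

{\bf Proof}. First we find an arithmetic progression in $A$. The function $\Delta(x)=\min\{1,\dist(x,\L)\}$ is almost periodic and positive at nonzero integers. By \eqref{lat}, for $m\in\Z$ we have
\begin{equation}\label{obs}
h(m)<\Delta(m)\ \Longrightarrow\ m\in A,\qquad\dist(m,\cN)<\Delta(m)\ \Longrightarrow\ m\in\cN.
\end{equation}
The set $A$ contains a positive integer $a$. Indeed, if $0<x\in A\cap\a_i\Z$ and $n\in\cN\cap\a_i\Q$, then $n^{k_0-1}x$ is a rational point of $A$, and by \eqref{lat} it is an integer.

Let $U$ be a Bohr set, with data $q,\b_i,\e$, consisting of $\Delta(a)/3$-almost periods of $h$ and $\Delta$. On $a+U$ we have $h\le\Delta(a)/3$ and $\Delta\ge2\Delta(a)/3$. By \eqref{obs} and \eqref{di}, $a+U\subset A$, and all large elements of $a+U$ belong to $\cN$. Hence
\begin{equation}\label{prod}
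mm'\in A\quad\text{for}\quad m,m'\in a+U,\quad m\ \text{large}.
\end{equation}

Fix an integer $b\equiv a\pmod q$. Let $U'$ be any Bohr set, with data $q',\b'_j,\e'$, such that $q\mid q'$. Put $m=a+q'x$ and $m'=b+q'y$ with $x,y\in\N$, and consider the vector with the coordinates
$$
\b_i(m-a),\qquad\b_i(m'-a),\qquad\b'_j(mm'-ab).
$$
Each nontrivial integer combination of these coordinates is a polynomial in $x,y$ with an irrational coefficient at $xy$, at $x$, or at $y$. By Weyl's theorem, the vector is equidistributed modulo $1$. So there are arbitrarily large $m,m'\in a+U$ with $mm'\in ab+U'$. We may choose $U'$ to consist of arbitrarily precise almost periods of $h$, hence \eqref{prod} implies $h(ab)=0$. Thus $A$ contains the progression $a(a+q\Z)$. Denote its positive part by $J$.

For each $\e>0$, all large $m\in J$ with $\Delta(m)\ge\e$ belong to $\cN$ by \eqref{di} and \eqref{obs}. Since the $\a_i$ are irrational, the integers with $\Delta(m)<\e$ have upper density $O(\e)$. Therefore $J\setminus\cN$ has density zero.

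Let $x\in\N$, $x\equiv1\pmod q$, and $j\in\N$. We have $x^jJ\subset J$. Hence both $m$ and $x^jm$ belong to $\cN$ for all $m\in J$ outside a set of density zero. Taking $j=1$, we see that $x=\prod_{p\in\cP}p^{e_p}$ with integers $e_p$, finitely many of which are nonzero. If some $e_p$ is negative, then the independence of $\cP$ forces all these $m$ to lie in $p^j\cN$. But $p^j\cN$ has density $\rho p^{-j}$, which is less than the density of $J$ for large $j$. Consequently,
\begin{equation}\label{one}
\{x\in\N:\ x\equiv1\ (\mathrm{mod}\ q)\}\subset\cN.
\end{equation}

Let $\ell\in\PP$, $\ell\nmid q$. By \eqref{one}, some positive power of $\ell$ is a product of elements of $\cP$. The $k_0$-th powers of these elements are integers, so each of them is a rational power of $\ell$. By independence, $\cP$ contains exactly one such number, say $\ell^{1/k_\ell}$ with a positive rational $k_\ell$. Choose $y\in\N$ coprime to $\ell$ such that $\ell y\equiv1\pmod q$. Then $\ell y$ is a product of rational powers of elements of $\cP$, in which $\ell^{1/k_\ell}$ has the exponent $k_\ell$. Such a representation is unique, and $\ell y\in\cN$, hence $k_\ell\in\N$.

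The numbers $\ell^{1/k_\ell}$ with $k_\ell\ge2$ lie in distinct cosets of $\Q^*$. By Proposition \ref{P5}, there are finitely many of them. So the set $E=\PP\setminus\cP$ is finite. Finally, the integers $p^{k_0}$, $p\in\cP\setminus\PP$, are multiplicatively independent modulo the group generated by $\PP\setminus E$. Their number is therefore at most $\#E$. \bs

\begin{Th}\label{T3}
For a system $\cP$ of generalized primes the following conditions are equivalent:

{\rm a)} $\cN$ is asymptotic to an almost periodic set;

{\rm b)} $n_k=k/\rho+\phi(k)+o(1)$ as $k\to\infty$, with $\rho>0$ and an almost periodic $\phi:\Z\to\R$;

{\rm c)} there are disjoint finite sets $E_0,E_1\subset\PP$ and integers $k_\ell\ge2$ such that
\begin{equation}\label{sys}
\cP=\big(\PP\setminus(E_0\cup E_1)\big)\cup\{\ell^{1/k_\ell}:\ \ell\in E_1\}.
\end{equation}
\end{Th}

{\bf Proof}. Suppose that c) holds. Then $\cN$ consists of the numbers $m\prod_{\ell\in E_1}\ell^{i_\ell/k_\ell}$, where $0\le i_\ell<k_\ell$ and $m\in\N$ has no prime factors in $E_0$. So $\cN$ is the positive part of a finite union of arithmetic progressions, and b) follows from \eqref{enum}. If b) holds, then the set $\{k/\rho+\phi(k)\}_{k\in\Z}$ is almost periodic, and a) follows from the uniform continuity of $\p$.

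Now suppose that a) holds. In view of Proposition \ref{P6} and the independence of $\cP$, it suffices to prove that each $p\in\cP\setminus\PP$ is a root of a prime from $E=\PP\setminus\cP$. Let $k$ be the least positive integer for which $b=p^k$ is rational. Then $b\in\N$, and by independence $b$ has a prime factor $\ell_0\in E$.

Denote by $R$ the set of positive integers with no prime factors in $E$. The integers of the system $(\PP\setminus E)\cup\{p\}$ form the set $\cN'=\bigcup_{j\ge0}p^jR$. By Propositions \ref{P4} and \ref{P6}, it is asymptotic to an almost periodic set $A'$. We have
$$
\cN'\cap\Z=\bigcup_{i\ge0}b^iR,\qquad\cN'\setminus\Z\subset\L':=\bigcup_{0<i<k}p^i\Z.
$$
Put $\e=1/(4k)$, and take a Bohr set $U$ of some modulus $q$ consisting of $\e/2$-almost periods of $h_{A'}$. Let $\tau\in U\setminus\{0\}$ and $j\in\N$. By \eqref{di} for $\cN'$, we have $\dist(b^jr+\tau,\cN')<\e$ for all large $r\in R$. On the other hand, $R$ is a finite union of arithmetic progressions, and $p^i$ is irrational for $0<i<k$. So the proportion of $r\in R$ with $\dist(b^jr+\tau,\L')<\e$ is at most $2\e(k-1)<1$. Hence there are $r\in R$ and $i\ge0$ such that $b^jr+\tau\in b^iR$.

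Let $v_\ell$ denote the $\ell$-adic valuation. If $j$ is large, then $v_\ell(b^jr+\tau)=v_\ell(\tau)$ for all primes $\ell\mid b$. Thus for each $\tau\in U\setminus\{0\}$ there is an integer $i\ge0$ with
\begin{equation}\label{val}
v_{\ell_0}(\tau)=iv_{\ell_0}(b),\qquad v_\ell(\tau)\ge iv_\ell(b)\quad\text{for all}\quad\ell\mid b.
\end{equation}
By Kronecker's theorem, $U$ meets every arithmetic progression contained in $q\Z$. Therefore we can choose $\tau\in U$ so that $v_{\ell_0}(\tau)$ is any prescribed large integer, while $v_\ell(\tau)=v_\ell(q)$ for the other primes $\ell\mid b$. Then the equality in \eqref{val} gives $v_{\ell_0}(b)=1$, and the inequality shows that $b$ has no other prime factors. So $p=\ell_0^{1/k}$. \bs

\begin{Cor}\label{C2}
If $n_k-k$ is the sum of an almost periodic sequence and a sequence tending to zero, then $\cP=\PP$.
\end{Cor}

{\bf Proof}. By Theorem \ref{T3}, formula \eqref{ans} holds, and the residue of $\zeta_\cP$ at $s=1$ equals $1$. So the number $\prod_{\ell\in E_1}(1-\ell^{-1/k_\ell})$ is rational. An automorphism of the field of algebraic numbers multiplies each $\ell^{-1/k_\ell}$ by a root of unity. If it moved one of them, it would strictly increase the modulus of the product. Hence $E_1=\emptyset$. Then $\prod_{\ell\in E_0}(1-1/\ell)=1$, and $E_0=\emptyset$. \bs

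\medskip
Beurling conjectured that the condition $N(x)=x+o(\log x)$ alone implies $\cP=\PP$. A counterexample was recently constructed by V.~Pavlenkov \cite{P}, who deletes three primes and replaces infinitely many others by their square roots. Corollary \ref{C2} shows that uniqueness does hold for almost periodic systems. Our method does not cover the weaker assumption $N(x)=\rho x+O(1)$.

\bigskip

\section{Zeta functions with a functional equation of degree one}\label{S4}
\bigskip

A gamma factor is a finite product $\prod_j\G(\a_js+\b_j)$ with $\a_j>0,\ \b_j\in\C$. Its degree is $2\sum_j\a_j$.

\begin{Def}\label{D3}
We say that $\zeta_\cP$ is regular if its series converges in some right half-plane, its product with some nonzero polynomial extends to an entire function of finite order, and its only possible singularity in $\Re s\ge1$ is a simple pole at $s=1$.

A regular $\zeta_\cP$ satisfies a functional equation of degree $d$ if \eqref{FE} holds in some left half-plane. Here $\g,\,\g^*$ are gamma factors of degree $d$, the numbers $\l$ run over a countable subset of $(0,\infty)$, $b_\l\in\C$, and the series $g$ converges absolutely in some right half-plane.
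\end{Def}

A conductor and a root number can be absorbed into $g$. No relation between $\g$ and $\g^*$ is required except the equality of their degrees. The proof of the following statement is a Voronoi-type computation of the kind used for the Selberg class (cf.~\cite{CG}, \cite{KP}).

\begin{Pro}\label{P7}
If a regular $\zeta_\cP$ satisfies a functional equation of degree $d\le1$, then $d=1$ and $\cN$ is asymptotic to an almost periodic set.
\end{Pro}

{\bf Proof}. In this proof $s=\s+it$. For a real $\p\in C_c^\infty(\R)$ and large $x$ put
$$
S_\p(x)=\sum_{n\in\cN}\p(n-x),\qquad\Psi_x(s)=\int_0^\infty\p(y-x)y^{s-1}dy.
$$
The function $\Psi_x$ is entire. Integration by parts shows that in each vertical strip, for every $m$,
\begin{equation}\label{Psi}
|\Psi_x(s)|\le C_mx^{\s-1}(1+|t|/x)^{-m}.
\end{equation}
By Mellin's inversion formula, $S_\p(x)$ is the integral of $(2\pi i)^{-1}\zeta_\cP\Psi_x$ over a vertical line far to the right. It follows from \eqref{FE}, Stirling's formula, and the Phragm\'en--Lindel\"of principle that $\zeta_\cP$ grows polynomially in vertical strips. So we may move the integration to a line $\Re s=\s$ far to the left. The poles with $\Re s<1$ contribute $o(1)$ as $x\to\infty$, and we get
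\begin{equation}\label{V}
S_\p(x)=\rho_0\int\p+\frac1{2\pi i}\int_{\Re s=\s}H(s)g(1-s)\Psi_x(s)ds+o(1).
\end{equation}
Here $H(s)=\g^*(1-s)/\g(s)$, and $\rho_0\in\R$ is the residue of $\zeta_\cP$ at $s=1$. By Stirling's formula,
\begin{equation}\label{St}
H(s)=c_\pm|t|^{d(1/2-s)+\nu}q^{it}(1+O(1/|t|)),\qquad t\to\pm\infty,
\end{equation}
where $c_\pm\ne0$, and the numbers $\nu\in\C$, $q>0$ do not depend on $\s$.

Let $d<1$. By \eqref{Psi} and \eqref{St}, the integral in \eqref{V} is $O(x^\s\log x+x^{(1-d)\s+d/2+\Re\nu})$. This tends to zero if $-\s$ is large. So the translates of the counting measure of $\cN$ converge vaguely to $\rho_0\,dx$. This is impossible, since the translates by the points of $\cN$ have mass at least $1$ at the origin. Thus $d=1$.

Put $w=1+\nu-s$ and $\varkappa=q/(2\pi e)$. We may suppose that $\Re w>1$ on our line. The function $\G(w)e^{\pm i\pi w/2}(2\pi\varkappa)^{-w}$ has asymptotics of the form \eqref{St} as $t\to\pm\infty$, and it decays exponentially in the opposite direction. Hence, with some $C_\pm\ne0$,
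$$
H(s)=\sum_\pm C_\pm\G(w)e^{\pm i\pi w/2}(2\pi\varkappa)^{-w}+O\big((1+|t|)^{\Re\nu-\s-1/2}\big).
$$
By \eqref{Psi}, the remainder contributes $O(x^{\Re\nu-1/2})$ to \eqref{V}. For the main term we use $g(1-s)=\sum b_\l\l^\nu\l^{-w}$ and the identity
$$
\frac1{2\pi i}\int_{\Re s=\s}\G(w)e^{\pm i\pi w/2}(2\pi\xi)^{-w}\Psi_x(s)ds=\int\p(y-x)y^\nu e(\pm\xi y)dy,\qquad\xi>0.
$$
To check the identity, integrate the formula $e^{-zy}=(2\pi i)^{-1}\int\G(w)(zy)^{-w}dw$, $\Re z>0$, against $\p(y-x)y^\nu$, and let $z\to\mp2\pi i\xi$. The passage to the limit is justified by \eqref{Psi}.

So the main term equals
$$
x^\nu\sum_{\l,\,\pm}C_\pm b_\l\l^\nu e(\pm\varkappa\l x)\int\p(y)(1+y/x)^\nu e(\pm\varkappa\l y)dy.
$$
The last integrals are $O((1+\l)^{-\Re w})$ uniformly in $x$, and $\sum|b_\l|\l^{\s-1}<\infty$. By dominated convergence,
\begin{equation}\label{V1}
S_\p(x)=\rho_0\int\p+x^\nu\big(f_\p(x)+o(1)\big)+o(1),
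\end{equation}
where
$$
f_\p(x)=\sum_{\l,\,\pm}C_\pm b_\l\l^\nu e(\pm\varkappa\l x)\int\p(y)e(\pm\varkappa\l y)dy.
$$
This series converges absolutely, so $f_\p$ is an almost periodic function with mean value zero.

Let us check that $\nu=0$. The case $\Re\nu<0$ is impossible for the same reason as the case $d<1$. Let $\Re\nu\ge0$. Since $g\not\equiv0$, we can take $\p\ge0$ with a small support such that $f_\p\not\equiv0$. By \eqref{V1}, the imaginary part of $x^{i\Im\nu}f_\p(x)$ tends to zero. Suppose that $\Im\nu\ne0$. Almost periods are relatively dense, and the oscillation of $x^{i\Im\nu}$ on intervals of fixed length tends to zero. Hence for each $z$ with $|z|=1$ there are $1/j$-almost periods $\tau_j\to+\infty$ of $f_\p$ such that $\tau_j^{i\Im\nu}\to z$. Then $zf_\p$ is real for all such $z$, which is absurd. So $\nu$ is real. If $\nu>0$, then \eqref{V1} and $S_\p\ge0$ give $f_\p\ge0$. This is impossible for a nonzero almost periodic function with mean value zero.

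Thus for every real $\p\in C_c^\infty(\R)$ we have $S_\p=F_\p+o(1)$ with an almost periodic function $F_\p$. In particular, $\cN$ has a bounded number of points in intervals of length $1$. Choose a countable family of such $\p$ so that each real function from $C_c(\R)$ is a uniform limit of its members with supports in a common compact set. Let $\tau_j>j$ be a common $1/j$-almost period of $F_\p$ for the first $j$ members. A subsequence of the measures $\sum_{n\in\cN}\d_{n-\tau_j}$ converges vaguely. The limit is the counting measure of a multiset $A$ with a bounded number of points in intervals of length $1$, and
$$
\sum_{a\in A}\p(a-x)=F_\p(x)
$$
for all $\p$ in the family. By uniform approximation, this sum is almost periodic and satisfies \eqref{as} for every $\p\in C_c(\R)$. Since $\cN$ is infinite, $A\ne\emptyset$. \bs

\begin{Th}\label{T4}
The zeta function of a system $\cP$ of generalized primes is regular and satisfies a functional equation of degree at most one if and only if $\cP$ has the form \eqref{sys}, that is, if and only if \eqref{ans} holds.
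\end{Th}

{\bf Proof}. The necessity follows from Proposition \ref{P7} and Theorem \ref{T3}. Conversely, \eqref{ans} means that $\zeta_\cP=\zeta G$, where
\begin{equation}\label{G}
G(s)=\prod_{\ell\in E_0}(1-\ell^{-s})\prod_{\ell\in E_1}\big(1+\ell^{-s/k_\ell}+\dots+\ell^{-(k_\ell-1)s/k_\ell}\big)
\end{equation}
is a finite Dirichlet sum. So $\zeta_\cP$ is regular, and Riemann's equation gives \eqref{FE} with $\g(s)=\g^*(s)=\G(s/2)$ and $g(s)=\pi^{1/2-s}\zeta(s)G(1-s)$. \bs

\begin{Th}\label{T5}
Let $\cP,\,\cP^*$ be systems of generalized primes with regular zeta functions. Suppose that
$$
Q^s\g(s)\zeta_\cP(s)=\omega\,Q^{1-s}\g^*(1-s)\zeta_{\cP^*}(1-s)
$$
with $Q>0$, $\omega\in\C\setminus\{0\}$, and gamma factors $\g,\,\g^*$ of the same degree $d\le1$. Then $\cP=\cP^*=\PP$.
\end{Th}

{\bf Proof}. Theorem \ref{T4} applies to both systems. So $\zeta_\cP=\zeta G$ and $\zeta_{\cP^*}=\zeta G^*$ with $G,\,G^*$ of the form \eqref{G}. Each factor in \eqref{G} has infinitely many zeros, and all of them are purely imaginary. If $\cP\ne\PP$, then $\zeta_\cP(it)=0$ for some arbitrarily large real $t$. The gamma factors have neither zeros nor poles when $|\Im s|$ is large, hence $\zeta(1-it)G^*(1-it)=0$. But neither $\zeta$ nor $G^*$ vanishes on the line $\Re s=1$. Therefore $\cP=\PP$, and by symmetry $\cP^*=\PP$. \bs

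\medskip
The bound on the degree cannot be raised to $2$, as the Dedekind zeta functions of quadratic fields show. We do not know whether there are systems of generalized primes with a functional equation of degree strictly between $1$ and $2$.

\bigskip

\end{document}
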